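\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\lm}{\mathcal{L}}
\newcommand{\vare}{\varepsilon}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\set}{\operatorname{set}}

\begin{document}

\title{Odd Degrees and a Short Proof of the Tetrahedral Compactness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Tetrahedral Compactness Theorem of Sormani
and Portegies--Sormani. Closed Riemannian $m$-manifolds with bounded volume
and a uniform integral tetrahedral property subconverge in the
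Gromov--Hausdorff sense to a countably $\hm^m$ rectifiable space of
dimension $m$. In the oriented case this space is also their intrinsic flat
limit. Each conclusion comes from one estimate, obtained by counting
preimages modulo two. We use no filling volumes and no slices of currents.
The convergence and the rectifiability need neither currents nor
orientations.
\end{abstract}

\maketitle

\section{Introduction}

We begin with Sormani's tetrahedral property \cite{S}, a condition on the
intersections of distance spheres. Manifolds are closed, connected and of
dimension $m\ge2$. Balls are open, and $\rho_p=d(p,\cdot)$.

\begin{defn}\label{def-tetra}
Let $C>0$ and $\beta\in(0,1)$. For points $q_1,\dots,q_{m-1}$ at distance
$r$ from $p\in M$ and for $t\in\R^{m-1}$, put
\[
F=(\rho_{q_1},\dots,\rho_{q_{m-1}}),\qquad
P(t)=\rho_p^{-1}(r)\cap F^{-1}(t).
\]
Let $h(t)$ be the infimum of the distances between distinct points of
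$P(t)$, with $h(t)=0$ if there are fewer than two points. The
\emph{$C,\beta$-tetrahedral property} holds at $p$ for radius $r$ if the
$q_i$ can be chosen so that $h\ge Cr$ on the cube
$Q=[(1-\beta)r,(1+\beta)r]^{m-1}$.
\end{defn}

The function $h$ is Borel: for each $a$, the set of $t$ for which $P(t)$
has two points at a distance in $(0,a)$ is $\sigma$-compact. Integrating
over $Q$ gives a weaker condition, and it is the only one we use.

\begin{defn}
The \emph{integral $C,\beta$-tetrahedral property} holds at $p$ for radius
$r$ if the $q_i$ can be chosen so that
\[
\int_Q h(t)\,dt\ge c\,r^m,\qquad\text{where } c=C(2\beta)^{m-1}.
\]
\end{defn}

The volume estimate is needed in the following form.

\begin{thm}\label{thm-vol}
If a Riemannian manifold has the integral $C,\beta$-tetrahedral property at
$p$ for all radii $r\le r_0$, then $\vol(B(p,r))\ge c\,r^m$ for all
$r\le r_0$.
\end{thm}

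Our goal is the compactness theorem announced in \cite{S} and proved, for
oriented manifolds, in \cite[Theorem 5.2]{PS}.

\begin{thm}\label{thm-main}
Let $M_j$ be Riemannian $m$-manifolds with $\vol(M_j)\le V_0$ which have the
(integral) $C,\beta$-tetrahedral property at every point for all radii
$r\le r_0$.
\begin{enumerate}
\item[(a)] We have $\diam(M_j)\le 2V_0/(c\,r_0^{m-1})$, and a subsequence
converges in the Gromov--Hausdorff sense to a compact metric space $X$.
\item[(b)] The space $X$ is countably $\hm^m$ rectifiable, and
$0<\hm^m(X)<\infty$.
\item[(c)] If the $M_j$ are oriented, a further subsequence converges in the
intrinsic flat sense to an integral current space whose underlying metric
space is $X$.
\end{enumerate}
\end{thm}

\begin{rmrk}
In \cite{S,PS}, part (b) is deduced from part (c), and so requires
orientations. Here it is proved directly. Theorem~\ref{thm-estimate} bounds
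$\lambda(B(p,r))$ from below for every measure $\lambda$ in a certain class.
Taking $\lambda$ to be the volume gives (a), the Hausdorff measure on the
rectifiable part of $X$ gives (b), and the mass of the limit current gives
(c).
\end{rmrk}

\section{Examples}

Two pictures motivate the argument. Neither is used in the proofs.

\begin{example}
In the Euclidean plane, for $0<t<2r$, the circle $F^{-1}(t)$ meets $B(p,r)$
in an arc whose ends are $h(t)$ apart. Let $z$ be one end. Every circle
about $z$ of radius $s<h(t)$ crosses the arc exactly once. Thus the map
$(F,\rho_z)$ has odd degree on $B(p,r)$ at a segment of values $(t,s)$ of
length $h(t)$. We will show that such segments persist in the limit.
\end{example}

\begin{example}
In \cite[Example 2.3]{S}, two copies of Euclidean space are joined by many
tiny necks. Balls have plenty of volume, but a typical arc has a companion
on the other sheet, so $h$ is small and the crossings come in pairs. This
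is why we keep track of parity rather than volume alone.
\end{example}

\section{Odd Values}\label{sec-odd}

The proof of Portegies and Sormani \cite{PS} introduces sliced filling
volumes of balls, proves their continuity under intrinsic flat convergence,
and uses them to show that points do not disappear in the limit.
N\'u\~nez-Zimbr\'on and Perales \cite{NP} follow the same route for a
generalized property. From \cite{S,PS} we keep the idea that a level curve
of $F$ entering the ball at a point of $P(t)$ must travel a distance $h(t)$
before it can leave. We express this idea through degrees. Matveev and
Portegies \cite{MP} used degrees of distance maps to rule out cancellation
under Ricci curvature bounds, controlling them by a slicing estimate from
\cite{PS}. Here homotopy invariance will suffice.

We recall the mod $2$ degree (cf.\ \cite[Chapter 5]{H}). Let
$G:M\to\R^m$ be continuous, $U\subset M$ open and $y\notin G(\partial U)$.
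The degree of $G$ on $U$ at $y$ is the parity of the number of preimages of
$y$ in $U$ under any close smooth approximation having $y$ as a regular
value. It is locally constant in $y$ and invariant under homotopies
avoiding $y$ on $\partial U$. It is additive over disjoint open subsets of
$U$ covering $U\cap G^{-1}(y)$, and is even if that set is empty. For $U=M$
it is always even, since $y$ can be moved off $G(M)$.

From now on, $Z$ is a compact metric space and $M_j\subset Z$ are Riemannian
$m$-manifolds, embedded so as to preserve distances, which converge to a
compact set $X\subset Z$ in the Hausdorff sense. Balls and boundaries are
taken in $Z$. We often use that
\begin{equation}\label{miss}
\text{a compact set which misses $X$ also misses $M_j$ for all large $j$.}
\end{equation}
Call $G:Z\to\R^m$ \emph{short} if its coordinates are $1$-Lipschitz. A short
map satisfies
\begin{equation}\label{short}
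\lm^m(G(E))\le m^{m/2}\,\hm^m(E)\qquad\text{for all }E\subset Z,
\end{equation}
where $\lm^m$ is Lebesgue outer measure.

\begin{defn}
Let $G$ be short and $U\subset Z$ open. A point $y\notin G(X\cap\partial U)$
is an \emph{odd value} of $G$ on $U$ if the degree of $G|_{M_j}$ on
$M_j\cap U$ at $y$ is odd for infinitely many $j$. By \eqref{miss}, these
degrees are defined for all large $j$.
\end{defn}

\begin{lem}\label{lem-odd}
Let $y$ be an odd value of $G$ on $U$.
\begin{enumerate}
\item[(i)] We have $y\in G(X\cap U)$.
\item[(ii)] If $K\ni y$ is compact, connected and disjoint from
$G(X\cap\partial U)$, then for large $j$ the degree is constant on $K$.
Hence $K$ consists of odd values, and the set of odd values is open.
\item[(iii)] If disjoint open sets $U_1,\dots,U_n\subset U$ cover
$X\cap U\cap G^{-1}(y)$, then $y$ is an odd value of $G$ on some $U_i$.
\end{enumerate}
\end{lem}

\begin{proof}
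For (ii), apply \eqref{miss} to $\partial U\cap G^{-1}(K)$. For (iii), apply
it to $G^{-1}(y)\cap\bar U\setminus\bigcup U_i$ and use additivity. Part (i)
is the case $n=0$ of the same argument.
\end{proof}

\begin{defn}
A finite Borel measure $\lambda$ on $Z$ is \emph{dominating} if
\[
\lambda\big(U\cap G^{-1}(A)\big)\ge\lm^m(A)
\]
whenever $G$ is short, $U$ is open, and $A$ is a Borel set of odd values of
$G$ on $U$.
\end{defn}

By Lemma~\ref{lem-odd}(i) and \eqref{short}, the measure
$m^{m/2}\hm^m|_X$ is dominating when it is finite. For a constant sequence
$M_j=X=Z$, the volume measure is dominating by Lemma~\ref{lem-odd}(i) and
the area formula, since a short map has Jacobian at most $1$. The next two
sections each give one more dominating measure.

\section{Rectifiability}

David and Semmes \cite[Chapter 12]{DS} and Bonk and Kleiner \cite{BK} found
rectifiable pieces using topologically stable values, and condition $(P_N)$
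below is a pointwise version of the David--Semmes notion of a regular map.
Related rectifiability results appear in \cite{DL,BMW}, and nonorientable
metric manifolds are treated in \cite{Ma}. The argument below does not rely
on these works.

Let $\mathcal R$ be the class of subsets of $X$ which are countable unions
of Lipschitz images of compact subsets of $\R^m$.

\begin{prop}\label{prop-rect}
Suppose that $\hm^m(X)<\infty$, and that for some $a,r_0>0$ we have
$\hm^m(X\cap B(x,\tau))\ge a\tau^m$ for all $x\in X$ and $\tau\le r_0$. Then
$m^{m/2}\hm^m|_R$ is dominating for some $R\in\mathcal R$.
\end{prop}

\begin{proof}
Since $\mathcal R$ is closed under countable unions, it has a member $R$ of
maximal measure. Fix a short map $G$. We claim that almost every
$y\in\R^m$ satisfies the following for all large integers $N$:
\begin{itemize}
\item[$(P_N)$] for $0<\tau\le1/N$, the set $\{x\in X:|G(x)-y|\le\tau\}$
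contains at most $N$ points with mutual distances at least $2\tau$.
\end{itemize}
Indeed, let $\nu$ be the image of $\hm^m|_X$ under $G$. By Lebesgue's
differentiation theorem, for almost every $y$ there is $L$ with
$\nu(B(y,\tau))\le L\tau^m$ for all $\tau>0$. Given $n$ points as in $(P_N)$
with $\tau\le r_0$, the $\tau$-balls about them are disjoint and are mapped
into $B(y,(1+\sqrt m)\tau)$. Thus $na\le L(1+\sqrt m)^m$, proving the claim.

Let $E_N$ be the set of $x\in X$ for which $y=G(x)$ satisfies $(P_N)$, has
no preimage in $X\cap B(x,2/N)$ other than $x$, and is an odd value of $G$
on $B(x,s)$ for all $0<s\le1/N$. Put $E=\bigcup E_N$. Then for every open
$U$,
\begin{equation}\label{cover}
\text{almost every odd value of $G$ on $U$ lies in $G(E\cap U)$.}
\end{equation}
To see this, note that an odd value $y$ satisfying $(P_N)$ has finitely many
preimages in $X\cap U$. For large $N$, the $2/N$-balls about them are
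disjoint and lie in $U$. By Lemma~\ref{lem-odd}(iii), $y$ is odd on one of
these balls, and then on every smaller concentric ball. The center of that
ball lies in $E_N$.

Next we show that
\begin{equation}\label{inverse}
d(x,x')\le2N\,|G(x)-G(x')|\qquad\text{if }x,x'\in E_N\text{ and }d(x,x')<1/N.
\end{equation}
Suppose not, and put $y=G(x)$, $y'=G(x')$ and $\tau=|y-y'|$. Then $\tau>0$
by the definition of $E_N$, and $2N\tau<d(x,x')<1/N$. For $0<s<d(x,x')$, the
value $y$ is odd on $B(x,s)$. The value $y'$ is not, by
Lemma~\ref{lem-odd}(i), because $B(x,s)\subset B(x',2/N)\setminus\{x'\}$.
By Lemma~\ref{lem-odd}(ii), the segment $[y,y']$ meets
$G(X\cap\partial B(x,s))$. So there is $x_s\in X$ with $d(x,x_s)=s$ and
$|G(x_s)-y|\le\tau$. The $N+1$ points
$x,x_{2\tau},x_{4\tau},\dots,x_{2N\tau}$ contradict $(P_N)$.

Split each $E_N$ into finitely many sets of diameter less than $1/N$. By
\eqref{inverse}, $G$ has a Lipschitz inverse on each of them, and this
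inverse extends to the closure of its domain. So $E$ lies in a member of
$\mathcal R$, and $\hm^m(E\setminus R)=0$ by maximality. By \eqref{short}
and \eqref{cover}, almost every odd value of $G$ on $U$ lies in
$G(R\cap U)$. Applying \eqref{short} to $R\cap U\cap G^{-1}(A)$ finishes the
proof.
\end{proof}

\section{Intrinsic Flat Convergence}

This section is needed only for Theorem~\ref{thm-main}(c). Sormani and
Wenger \cite{SW} defined intrinsic flat convergence using the currents of
Ambrosio and Kirchheim \cite{AK}. An oriented $M_j$ defines the current
\[
T_j(f,G)=\int_{M_j}f\,dG_1\wedge\dots\wedge dG_m,
\]
where $f:Z\to\R$ and $G:Z\to\R^m$ are Lipschitz. Every $m$-current $T$ has a
finite mass measure $\|T\|$, which satisfies
$|T(f,G)|\le\int|f|\,d\|T\|$ for short $G$. One writes $\set(T)$ for the set
of $p$ with $\liminf_{r\to0}r^{-m}\|T\|(B(p,r))>0$.

We quote one result about currents, which is also the starting point of
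\cite{PS}. It combines \cite[Theorems 5.2 and 8.5]{AK} with
\cite[Theorem 1.4]{W}; see \cite[Theorem 3.20]{SW} and its proof.

\begin{thm}\label{thm-quoted}
If the $M_j$ are oriented and have bounded volumes, then there is an
integral current $T$ on $Z$ with $\set(T)\subset X$ such that, along a
subsequence, $T_j(f,G)\to T(f,G)$ for all Lipschitz $f$ and $G$, and $M_j$
converges to $(\set(T),d,T)$ in the intrinsic flat sense.
\end{thm}

This theorem allows $T=0$. Our task is to prove that $\set(T)=X$.

\begin{prop}\label{prop-mass}
If $T_j(f,G)\to T(f,G)$ for all Lipschitz $f$ and $G$, then $\|T\|$ is
dominating.
\end{prop}

\begin{proof}
Let $y$ be an odd value of $G$ on $U$, and let $K$ be a closed ball about
$y$ disjoint from $G(X\cap\partial U)$. The compact set
$X\cap\bar U\cap G^{-1}(K)$ lies in $U$. Choose a Lipschitz function
$\chi:Z\to[0,1]$ which equals $1$ near this set and vanishes outside $U$.
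For large $j$, \eqref{miss} shows that $\chi=1$ on
$M_j\cap U\cap G^{-1}(K)$, and that the integer degree of $G$ on $M_j\cap U$
has a constant value $n_j$ on $K$.

Let $g\ge0$ be Lipschitz and supported in $K$. The change of variables
formula for the degree, which extends to Lipschitz maps by smoothing, gives
\[
T_j\big(\chi\cdot(g\circ G),G\big)
=\int_{M_j\cap U}(g\circ G)\,dG_1\wedge\dots\wedge dG_m
=n_j\int g\,d\lm^m .
\]
Since $n_j$ is odd infinitely often, passing to the limit yields
\[
\int g\,d\lm^m\le\big|T\big(\chi\cdot(g\circ G),G\big)\big|
\le\int_U g\circ G\,d\|T\|.
\]
Thus the image of $\|T\||_U$ under $G$ is at least $\lm^m$ near each odd
value, and hence on the whole set of odd values.
\end{proof}

\section{Tetrahedral Property}

It remains to produce odd values. In a Riemannian manifold $M$, the cut
locus $\Cut(p)$ is closed and has volume zero, and $\rho_p$ is smooth with
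unit gradient off $\Cut(p)\cup\{p\}$. Call $r>0$ \emph{regular} for $p$ if
$\hm^{m-1}(\rho_p^{-1}(r)\cap\Cut(p))=0$. By the coarea formula, almost
every radius is regular.

\begin{lem}\label{lem-parity}
Let $r$ be regular for $p\in M$, and let $F$ and $P(t)$ be as in
Definition~\ref{def-tetra}. For almost every $t$ the following holds. If
$b:M\to\R$ is continuous, $b<s$ at one point $x\in P(t)$, and $b>s$ at all
other points of $P(t)$, then $(F,b)$ has odd degree on $B(p,r)$ at $(t,s)$.
\end{lem}

\begin{proof}
The set $\Sigma=\rho_p^{-1}(r)\setminus\Cut(p)$ is a smooth hypersurface. By
the regularity of $r$, Rademacher's theorem and the area formula, for almost
every $t$ we have $P(t)\subset\Sigma$, and $F|_\Sigma$ has an invertible
differential at every point of $P(t)$. Fix such a $t$.

Near $x$, choose smooth coordinates $(\theta,\rho_p)$ with $\theta(x)=0$.
On $\Sigma$ we have $F=t+L\theta+o(|\theta|)$ with $L$ invertible. Near $x$,
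the linear homotopy from $(F,\rho_p)$ to $(t+L\theta,\rho_p)$ can take the
value $(t,r)$ only on $\Sigma$, and therefore only at $x$. So $(F,\rho_p)$
has odd degree at $(t,r)$ on a small neighborhood of $x$.

Now consider
\[
\Phi=\big(F,\ \max\{\rho_p-r,\ b-s\}\big):M\to\R^m .
\]
The preimage of $(t,0)$ is the disjoint union of $\{x\}$ and the set
$K=B(p,r)\cap(F,b)^{-1}(t,s)$, which is compact because $b\ne s$ on $P(t)$.
We have $\Phi=(F,\rho_p-r)$ near $x$, and $\Phi=(F,b-s)$ near $K$. The
degree of $\Phi$ on $M$ is even and the contribution of $x$ is odd. Hence
the contribution of $K$ is odd, as asserted.
\end{proof}

Since $(F,\rho_p)$ also has even degree on $M$, the proof shows that $P(t)$
has an even number of points for almost every $t$. So at regular radii the
convention for $h$ on one-point sets does not matter.

\begin{thm}\label{thm-estimate}
Suppose that $\hm^m(X)<\infty$, that $p_j\in M_j$ converge to $p$, and that
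$M_j$ has the integral $C,\beta$-tetrahedral property at $p_j$ for all radii
$r\le r_0$. Then every dominating measure $\lambda$ satisfies
\[
\lambda(B(p,r))\ge c\,r^m\qquad\text{for all }r\le r_0 .
\]
\end{thm}

\begin{proof}
By monotonicity it suffices to treat almost every $r$. So assume that $r$
is regular for every $p_j$, and that $S=X\cap\rho_p^{-1}(r)$ has
$\hm^m(S)=0$. The second condition excludes only countably many radii.

Let $F_j$, $P_j$ and $h_j$ be given by the integral tetrahedral property at
$p_j$ for radius $r$. The coordinates of $F_j$ are distance functions, so
they are defined on all of $Z$. Passing to a subsequence creates no new odd
values, so we may assume that $F_j$ converges uniformly to a map $F$. Put
$h=\limsup h_j$. Since $0\le h_j\le2r$, Fatou's lemma gives
$\int_Q h\ge c\,r^m$.

Fix $\vare>0$ and cover $Z$ by finitely many balls $B(z_k,\vare)$. The maps
$G_k=(F,\rho_{z_k})$ are short. Let $D_k$ be the open set of odd values of
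$G_k$ on $B(p,r)$. We claim that for almost every $t\in Q$ there is $k$ with
\begin{equation}\label{claim}
\lm^1\{s:(t,s)\in D_k\}\ge h(t)-3\vare .
\end{equation}

Each $G_k(S)$ is null by \eqref{short}. By Fubini's theorem we may assume
that $(t,s)\notin\bigcup_kG_k(S)$ for almost every $s$. We may also assume
that Lemma~\ref{lem-parity} holds at $t$ for every $j$, and that
$h(t)>3\vare$. For infinitely many $j$ we have $h_j(t)>h(t)-\vare$. For
these $j$ pick $x_j\in P_j(t)$, and choose $k$ so that $B(z_k,\vare)$
contains $x_j$ for infinitely many of them.

Let $\vare<s<h(t)-2\vare$, with $y=(t,s)\notin G_k(S)$. For the indices just
selected, $\rho_{z_k}<s$ at $x_j$, while $\rho_{z_k}>h_j(t)-\vare>s$ at all
other points of $P_j(t)$. By Lemma~\ref{lem-parity}, the map
$(F_j,\rho_{z_k})$ has odd degree on $M_j\cap B(p_j,r)$ at $y$.

We now replace $F_j$ by $F$ and $p_j$ by $p$. Since $y\notin G_k(S)$, there
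is $\eta>0$ such that $|G_k-y|>\eta$ on the part of $X$ in the shell
$\{|\rho_p-r|\le\eta\}$. By \eqref{miss}, the same holds on $M_j$ for large
$j$. Take $j$ so large that also $\sup|F_j-F|<\eta$ and $d(p_j,p)<\eta$.
Then the linear homotopy from $(F_j,\rho_{z_k})$ to $G_k$ avoids $y$ on the
part of $M_j$ in the shell. The shell contains the boundaries and the
symmetric difference of $B(p_j,r)$ and $B(p,r)$. By homotopy invariance and
additivity, $G_k$ has odd degree on $M_j\cap B(p,r)$ at $y$. Hence
$y\in D_k$, and \eqref{claim} follows.

Finally, partition almost all of $Q$ into Borel sets $Q_k$ such that
\eqref{claim} holds on $Q_k$ with index $k$. Put
$A_k=D_k\cap(Q_k\times\R)$. The sets $G_k^{-1}(A_k)\subset F^{-1}(Q_k)$ are
disjoint, so
\[
\lambda(B(p,r))\ge\sum_k\lambda\big(B(p,r)\cap G_k^{-1}(A_k)\big)
\ge\sum_k\lm^m(A_k)\ge\int_Q\big(h(t)-3\vare\big)\,dt .
\]
Let $\vare\to0$.
\end{proof}

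\begin{proof}[Proof of Theorem~\ref{thm-vol}]
Apply Theorem~\ref{thm-estimate} to the constant sequence $M_j=X=Z=M$, with
$p_j=p$ and $\lambda=\vol$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(a) For $\delta\le r_0$, Theorem~\ref{thm-vol} shows that $M_j$ contains at
most $V_0/(c\delta^m)$ disjoint balls of radius $\delta$. Placing balls of
radius $r_0$ along a minimizing geodesic gives the diameter bound. A maximal
packing shows that $M_j$ is covered by at most $V_0/(c\delta^m)$ balls of
radius $2\delta$. By Gromov's compactness theorem \cite[Section 6]{G},
spaces with uniform bounds on diameters and covering numbers embed in one
compact space $Z$, where a subsequence has a Hausdorff limit $X$.

(b) The space $X$ is covered by at most $V_0/(c\delta^m)$ balls of radius
$3\delta$, so $\hm^m(X)<\infty$. Thus Theorem~\ref{thm-estimate} applies at
every $p\in X$. Taking $\lambda=m^{m/2}\hm^m|_X$ shows that $\hm^m(X)>0$ and
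verifies the hypothesis of Proposition~\ref{prop-rect}. With the set
$R\in\mathcal R$ from that proposition, Theorem~\ref{thm-estimate} now gives
\[
\hm^m(R\cap B(p,r))\ge m^{-m/2}c\,r^m\qquad\text{for all }p\in X,\ r\le r_0 .
\]
A Borel set of finite $\hm^m$ measure has density zero at $\hm^m$ almost
every point outside it \cite[2.10.19(4)]{F}. Therefore
$\hm^m(X\setminus R)=0$.

(c) Pass to the subsequence in Theorem~\ref{thm-quoted}. By
Proposition~\ref{prop-mass} and Theorem~\ref{thm-estimate}, we have
$\|T\|(B(p,r))\ge c\,r^m$ for all $p\in X$ and $r\le r_0$. Hence
$\set(T)=X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} L. Ambrosio and B. Kirchheim, \emph{Currents in metric spaces},
Acta Math. 185 (2000), 1--80.

\bibitem{BMW} G. Basso, D. Marti and S. Wenger, \emph{Geometric and analytic
structures on metric spaces homeomorphic to a manifold}, arXiv:2303.13490.

\bibitem{BK} M. Bonk and B. Kleiner, \emph{Rigidity for quasi-M\"obius group
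actions}, J. Differential Geom. 61 (2002), 81--106.

\bibitem{DS} G. David and S. Semmes, \emph{Fractured Fractals and Broken
Dreams}, Oxford University Press, 1997.

\bibitem{DL} G. C. David and E. Le Donne, \emph{A note on topological
dimension, Hausdorff measure, and rectifiability}, arXiv:1807.02664.

\bibitem{F} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{G} M. Gromov, \emph{Groups of polynomial growth and expanding
maps}, Publ. Math. IH\'ES 53 (1981), 53--78.

\bibitem{H} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{Ma} D. Marti, \emph{The metric fundamental class of non-orientable
manifolds and manifolds with boundary}, arXiv:2602.23322.

\bibitem{MP} R. Matveev and J. W. Portegies, \emph{Intrinsic flat and
Gromov--Hausdorff convergence of manifolds with Ricci curvature bounded
below}, arXiv:1510.07547.

\bibitem{NP} J. N\'u\~nez-Zimbr\'on and R. Perales, \emph{A generalized
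tetrahedral property}, arXiv:1709.05877.

\bibitem{PS} J. Portegies and C. Sormani, \emph{Properties of the intrinsic
flat distance}, St. Petersburg Math. J. 29 (2018), 475--528.

\bibitem{S} C. Sormani, \emph{The tetrahedral property and a new
Gromov--Hausdorff compactness theorem}, C. R. Math. Acad. Sci. Paris 351
(2013), 119--122.

\bibitem{SW} C. Sormani and S. Wenger, \emph{The intrinsic flat distance
between Riemannian manifolds and other integral current spaces},
J. Differential Geom. 87 (2011), 117--199.

\bibitem{W} S. Wenger, \emph{Flat convergence for integral currents in
metric spaces}, Calc. Var. Partial Differential Equations 28 (2007),
139--160.

\end{thebibliography}

\end{document}
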